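\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{hormander}{H\"ormander's Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}

\title[A short proof of the compactness criterion for Toeplitz operators]{A short
proof of the compactness criterion for Toeplitz operators with continuous symbols
on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez and \c{S}ahuto\u{g}lu proved that if a Toeplitz operator on a weighted
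Bergman space of a bounded Lipschitz pseudoconvex domain is compact, and its symbol
is continuous on the closure, then the symbol is zero on the boundary. We derive
this theorem from H\"ormander's $L^2$ estimate and elementary spectral theory,
without the Bergman kernel or the pluricomplex Green function. The same argument
covers every bounded pseudoconvex domain that is the interior of its closure. We
also give a short proof of their companion theorem for $\dbar$-closed forms.
\end{abstract}

\maketitle

By a theorem of Axler and Zheng \cite{AZ}, the Berezin transform decides whether a
Toeplitz operator with bounded symbol is compact on the Bergman space of the disc.
When the symbol is continuous on the closure of the domain, one expects its boundary
values to decide. Vanishing on the boundary is sufficient by Montel's theorem, so
the problem is necessity.

\begin{question}\label{Question}
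On which bounded domains $\D\subset\C^n$ does compactness of $T_\phi$, for
$\phi\in C(\Dc)$, force $\phi$ to vanish on the boundary $b\D$?
\end{question}

Axler, Conway, and McDonald \cite{ACM} treated planar domains. In several variables,
positive results were obtained by Arazy and Engli\v{s} \cite{AE} for strongly
pseudoconvex domains, by Le \cite{Le} for the polydisc, and by \v{C}u\v{c}kovi\'c and
\c{S}ahuto\u{g}lu \cite{CS} for a class of smooth pseudoconvex domains. Rodriguez and
\c{S}ahuto\u{g}lu \cite[Theorem 1]{RS} then settled the case of bounded pseudoconvex
domains with Lipschitz boundary, with weights. Theirs is the only earlier proof in
this generality that we know.

That proof tests the operator on normalized Bergman kernels, as do related arguments
for restriction operators (see \cite{FS} and \cite[Lemma 5]{DA}). One half of it is a
localization of the kernel, obtained from Oka's lemma and H\"ormander's estimate. The
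other half shows that the normalized kernels tend weakly to zero
\cite[Lemmas 1 and 5]{RS}. This half rests on Demailly's hyperconvexity theorem,
Herbort's kernel estimate, and the decay of the volume of sublevel sets of the
pluricomplex Green function. For the weights it also needs two results of Harrington
on plurisubharmonic exhaustions and a Forelli--Rudin inflation of the domain.

Of all these results, the proof below keeps only Oka's lemma and H\"ormander's
estimate. We restrict the Bergman space to a complex line and consider
multiplication by the coordinate of the line. If $T_\phi$ were compact and $\phi$
did not vanish on $b\D$, then some boundary point of the spectrum of this
multiplication operator would fail to be an approximate eigenvalue, which is
impossible.

\section{Main Results}

Let $\D\subset\C^n$ be a bounded domain and let $h$ be a positive continuous function
on $\D$. We write $L^2(\D,h)$ for the $L^2$ space of the measure $h\,dV$, where $dV$
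is Lebesgue measure. Its holomorphic elements form a closed subspace $A^2(\D,h)$ on
which point evaluations are continuous. Let $P$ be the orthogonal projection onto
this subspace. For $\phi\in L^\infty(\D)$ we put
\[M_\phi:A^2(\D,h)\to L^2(\D,h),\quad M_\phi f=\phi f,
\qquad\text{and}\qquad T_\phi=PM_\phi.\]

Let $\delta(z)$ be the distance from $z$ to $b\D$. A defining function $\rho$ of a
Lipschitz domain is understood in the sense of \cite{RS}. All we need is that $|\rho|$
is \emph{comparable} to $\delta$, that is, $|\rho|/\delta$ lies between two positive
constants on $\D$ (see \cite[Lemmas 0.1 and 0.2]{Shaw}).

\begin{theorem}[Rodriguez--\c{S}ahuto\u{g}lu]\label{ThmFunc}
Suppose that $\D\subset\C^n$ is a bounded pseudoconvex domain with Lipschitz
boundary, $\rho$ is a defining function for $\D$, $r\geq 0$ is real, and
$\phi\in C(\Dc)$. If $T_\phi$ is compact on $A^2(\D,|\rho|^r)$, then $\phi$ vanishes
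on $b\D$.
\end{theorem}

Apart from the comparison of $|\rho|$ with $\delta$, the Lipschitz condition serves
only to provide points outside $\Dc$ near each boundary point. The resulting
generalization is Corollary \ref{CorGeneral}.

The second theorem of \cite{RS} concerns the space $K^2_{(p,q)}(\D)$ of
$\dbar$-closed $(p,q)$-forms with coefficients in $L^2(\D)$. On this space
$T^{p,q}_\phi f$ is the orthogonal projection of $\phi f$ onto $K^2_{(p,q)}(\D)$. For
pseudoconvex $\D$ and continuous $\phi$, the next statement is \cite[Theorem 2]{RS}.

\begin{theorem}\label{ThmForms}
Suppose that $\D\subset\C^n$ is a bounded domain, $0\leq p\leq n$, $1\leq q\leq n$,
and $\phi\in L^\infty(\D)$. Then $T^{p,q}_\phi$ is compact on $K^2_{(p,q)}(\D)$
exactly when $\phi=0$ almost everywhere.
\end{theorem}

Section \ref{SecBackground} contains a reduction to multiplication operators and the
two classical results that we quote. Theorems \ref{ThmFunc} and \ref{ThmForms} are
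proved, independently of each other, in Sections \ref{SecFunc} and \ref{SecForms}.

\section{Background}\label{SecBackground}

The first lemma and its Stone--Weierstrass argument come from \cite[Lemma 2]{RS}.

\begin{lemma}\label{LemMult}
Let $h$ be a positive continuous function on a bounded domain $\D$, and let
$\phi\in C(\Dc)$. If $T_\phi$ is compact on $A^2(\D,h)$, then so is $M_\phi$.
\end{lemma}

\begin{proof}
For multi-indices $\mu,\nu$ we have
$T_{\phi z^\mu\zb^\nu}=T_{z^\nu}^*T_\phi T_{z^\mu}$, since both sides have the
sesquilinear form $\langle\phi z^\mu f,z^\nu g\rangle$. Thus $T_{\phi\psi}$ is compact
for every polynomial $\psi$ in $z$ and $\zb$. Approximating $\overline{\phi}$
uniformly on $\Dc$ by such polynomials, we see that $T_{|\phi|^2}=M_\phi^*M_\phi$ is
compact. Hence $M_\phi$ is compact.
\end{proof}

Oka's lemma says that $-\log\delta$ is plurisubharmonic when $\D$ is pseudoconvex
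\cite[Section 2.6]{Hor}. The other result we quote is \cite[Theorem 4.4.2]{Hor}, in
the following form.

\begin{hormander}
Let $\D$ be a bounded pseudoconvex domain and let $\psi\not\equiv-\infty$ be
plurisubharmonic on $\D$. There is a constant $C$ such that, for every $\dbar$-closed
$(0,1)$-form $\alpha$ with $\int_\D|\alpha|^2e^{-\psi}dV<\infty$, the equation
$\dbar u=\alpha$ has a solution with
\[\int_\D|u|^2e^{-\psi}dV\leq C\int_\D|\alpha|^2e^{-\psi}dV.\]
\end{hormander}

We always take the solution of least norm in $L^2(\D,e^{-\psi})$. It is the solution
orthogonal to the holomorphic functions in that space, so it depends linearly on
$\alpha$.

Suppose now that $-\log h$ is plurisubharmonic, and write $\|\cdot\|$ for the norm of
$L^2(\D,h)$. Let $d(z)$ be the distance from $z$ to a given point or, if $n\geq 2$, to
a given complex line. For $k>0$ the function $\psi=2k\log d-\log h$ is
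plurisubharmonic. As $d$ is bounded on $\D$, the corresponding solution satisfies
\begin{equation}\label{EqnHor}
\|u\|+\|d^{-k}u\|\leq C\|d^{-k}\alpha\|.
\end{equation}
Here and below, the constant $C$ may change from line to line.

\section{Proof of Theorem \ref{ThmFunc}}\label{SecFunc}

In the next two lemmas $\D$ is a bounded pseudoconvex domain, and $h$ is a positive
continuous function on $\D$ such that $-\log h$ is plurisubharmonic. We set
$X=A^2(\D,h)$ and, for $w\in\C^n$,
\[X_w=\left\{f\in X:\ |z-w|^{-n-1}f\in L^2(\D,h)\right\}.\]
This is a linear subspace of $X$, and $X_w=X$ when $w\notin\Dc$.

The first lemma cuts off a function and corrects it by solving a $\dbar$-equation.
The same device is used to localize the Bergman kernel in \cite{Ohsawa} and
\cite[Theorem 3]{RS}; here we regard it as a linear operator on $X$.

\begin{lemma}\label{LemCodim}
Suppose that $\phi\in C(\Dc)$ and that $M_\phi$ is compact on $X$. Let $B$ be an open
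ball such that $\phi$ has no zeros in $B\cap\Dc$. Then $X_w$ has finite codimension
in $X$ for every $w\in B$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_0^\infty(B)$ equal to $1$ near $w$. Then
\[|\chi|+|z-w|^{-n-1}|\dbar\chi|\leq C|\phi|\quad\text{on }\D.\]
For $f\in X$, estimate \eqref{EqnHor} with $d=|z-w|$ and $k=n+1$ gives a solution
$u_f$ of $\dbar u_f=f\dbar\chi$, linear in $f$, such that
\[\|u_f\|+\big\||z-w|^{-n-1}u_f\big\|\leq C\|\phi f\|.\]
Hence $Gf=\chi f-u_f$ defines a linear operator $G:X\to X$ with
$\|Gf\|\leq C\|M_\phi f\|$. It follows that $G$ is compact, so the range of $I-G$ has
finite codimension. This range lies in $X_w$, because $(I-G)f=(1-\chi)f+u_f$.
\end{proof}

Write $z=(z_1,z')\in\C\times\C^{n-1}$ and let $L=\{z'=0\}$, with $L=\C$ if $n=1$. The
second lemma is a weak form of Skoda's division theorem \cite{Skoda}. Since we divide
only along $L$, it can be proved directly by the H\"ormander--Bombieri method, in which
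a non-integrable weight forces a solution to vanish \cite{Bombieri}.

\begin{lemma}\label{LemDivide}
Let $w=(\lambda,0)\in L\setminus\D$ and $f\in X_w$. Then there is $g\in X$ such that
$f=(z_1-\lambda)g$ on $\D\cap L$.
\end{lemma}

\begin{proof}
After a translation, $w=0$. If $n=1$, take $g=f/z_1$. If $n\geq2$, choose
$\theta\in C_0^\infty(\C^{n-1})$ equal to $1$ on the unit ball, and put
\[\tau(z)=\frac{\theta(z'/z_1)}{z_1}\quad\text{if }z_1\neq0,
\qquad \tau(z)=0\quad\text{if }z_1=0.\]
On $\C^n\setminus\{0\}$, which contains $\D$, the function $\tau$ is smooth and
homogeneous of degree $-1$ under positive dilations. So $|\tau|\leq C|z|^{-1}$ and
$|\dbar\tau|\leq C|z|^{-2}$. On the cone $\Gamma=\{|z'|<|z_1|\}$ we have $\tau=1/z_1$
and $\dbar\tau=0$, while off $\Gamma$ we have $|z|\leq\sqrt2\,|z'|$. Therefore
\[\|\tau f\|+\big\||z'|^{1-n}f\dbar\tau\big\|\leq C\big\||z|^{-n-1}f\big\|<\infty.\]
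Estimate \eqref{EqnHor} with $d=|z'|$ and $k=n-1$ gives a solution of
$\dbar u=f\dbar\tau$ such that $u$ and $|z'|^{1-n}u$ belong to $L^2(\D,h)$. In
particular, $g=\tau f-u$ belongs to $X$.

The function $u$ is holomorphic on $\D\cap\Gamma$, an open set containing $\D\cap L$.
As $|z'|^{2-2n}$ is not integrable near any point of $L$, it follows that $u=0$ on
$\D\cap L$. Hence $g=f/z_1$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFunc}]
Let $h=\delta^r$. Then $-\log h$ is plurisubharmonic by Oka's lemma, and
$X=A^2(\D,h)$ contains the constants. Lemma \ref{LemMult} shows that $M_\phi$ is
compact on $A^2(\D,|\rho|^r)$. The weights $|\rho|^r$ and $h$ give equivalent norms,
so $M_\phi$ is compact on $X$ as well.

Suppose that $\phi(p)\neq0$ for some $p\in b\D$. Take an open ball $B$ centered at $p$
such that $\phi$ has no zeros in $B\cap\Dc$. Near $p$ the domain lies on one side of a
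Lipschitz graph, so we can pick $a\in B\setminus\Dc$ as well as $b\in B\cap\D$. After
a translation and a unitary change of coordinates, $a=(a_1,0)$ and $b=(b_1,0)$ lie
on $L$.

Let $D=\{\zeta\in\C:(\zeta,0)\in\D\}$, and let $Y$ be the space of functions
$f(\cdot,0)$ on $D$ with $f\in X$. It is a Hilbert space, being the quotient of $X$ by
the closed subspace of functions that vanish on $\D\cap L$. Multiplication by $z_1$
induces a bounded operator $S$ on $Y$, namely $Sy(\zeta)=\zeta y(\zeta)$. It has two
properties.
\begin{itemize}
\item[i.] If $\lambda\in D$, then $S-\lambda$ is not onto, because its range omits the
constant $1$.
\item[ii.] If $\lambda\notin D$, then $S-\lambda$ is injective. By Lemma
\ref{LemDivide}, its range contains $f(\cdot,0)$ for every $f\in X_{(\lambda,0)}$.
\end{itemize}

By i., the spectrum $\sigma(S)$ contains the open set $D$, and hence $b_1$. By ii.\ and
the equality $X_a=X$, it does not contain $a_1$. So the segment from $a_1$ to $b_1$
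contains a boundary point $\lambda$ of $\sigma(S)$. We have $\lambda\notin D$ because
$D$ lies in the interior of $\sigma(S)$, and $(\lambda,0)\in B$ because $B$ is convex.

By ii.\ and Lemma \ref{LemCodim}, the operator $S-\lambda$ is injective and its range
has a finite dimensional algebraic complement $F$ in $Y$. The open mapping theorem,
applied to the bounded bijection $(y,v)\mapsto(S-\lambda)y+v$ from $Y\oplus F$ to $Y$,
gives $c>0$ such that
\[\|(S-\lambda)y\|_Y\geq c\|y\|_Y\quad\text{for all }y\in Y.\]
This cannot happen at a boundary point of the spectrum. Indeed, choose
$\mu\notin\sigma(S)$ with $|\mu-\lambda|<c/2$. Then $\|(S-\mu)^{-1}\|\leq2/c$, so
$S-\lambda=(S-\mu)+(\mu-\lambda)$ is invertible by the Neumann series. This
contradicts $\lambda\in\sigma(S)$. Hence $\phi=0$ on $b\D$.
\end{proof}

The spectral argument at the end is a standard one from the theory of a single
operator. The link between Question \ref{Question} and the essential spectrum of
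multiplication by $z$ appears, for planar domains, in \cite{ACM}. For the use of
$\dbar$-methods to find the joint spectra of the coordinate functions on Bergman
spaces, see \cite{SSU} and \cite{EP}.

The proof gives more than Theorem \ref{ThmFunc} states.

\begin{corollary}\label{CorGeneral}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain that equals the interior of
$\Dc$. Let $h$ be a positive, continuous, integrable function on $\D$ with $-\log h$
plurisubharmonic, and let $h_1$ be a continuous weight comparable to $h$. For
$\phi\in C(\Dc)$, these conditions are equivalent:
\begin{itemize}
\item[i.] $T_\phi$ is compact on $A^2(\D,h_1)$;
\item[ii.] $M_\phi$ is compact on $A^2(\D,h_1)$;
\item[iii.] $\phi$ vanishes on $b\D$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma \ref{LemMult} and the identity $T_\phi=PM_\phi$ show that i.\ and ii.\ are
equivalent. Assume ii. Then $M_\phi$ is compact on $X=A^2(\D,h)$, the space $X$
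contains the constants, and every ball centered on $b\D$ contains a point outside
$\Dc$. So the proof of Theorem \ref{ThmFunc} applies from its second paragraph on, and
gives iii. Conversely, under iii.\ the symbol is a uniform limit of continuous
functions $\phi_j$ with compact support in $\D$. Each $M_{\phi_j}$ is compact by
Montel's theorem, and ii.\ follows.
\end{proof}

\begin{example}
The Hartogs triangle $\{|z_1|<|z_2|<1\}$ is pseudoconvex and equals the interior of
its closure, but its boundary is not Lipschitz. Corollary \ref{CorGeneral} applies to
it with $h=\delta^r$ for every $r\geq0$. The hypothesis on the closure cannot simply
be omitted, as the punctured disc shows \cite[Example 1]{RS}.
\end{example}

\section{Proof of Theorem \ref{ThmForms}}\label{SecForms}

For $q\geq1$ there are many $\dbar$-closed forms with compact support. This lets us use
the familiar method of recovering a symbol from rapidly oscillating test functions.

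\begin{proof}[Proof of Theorem \ref{ThmForms}]
If $\phi=0$ almost everywhere, then $T_\phi^{p,q}=0$. Conversely, assume that
$T_\phi^{p,q}$ is compact. Put
\[\omega=dz_1\wedge\cdots\wedge dz_p\wedge d\zb_2\wedge\cdots\wedge d\zb_q,
\qquad e_j=\exp\big(j(\zb_1-z_1)\big),\]
where an empty product is $1$. Note that $|e_j|=1$. For $\chi\in C_0^\infty(\D)$ and
$j\geq1$, the forms
\[f_j=\frac1j\,\dbar(\chi e_j\omega)
=\chi e_j\,d\zb_1\wedge\omega+\frac{e_j}{j}\,\dbar\chi\wedge\omega\]
belong to $K^2_{(p,q)}(\D)$. They tend weakly to zero by the Riemann--Lebesgue lemma.
Compactness now gives
\[0=\lim_{j\to\infty}\langle T_\phi^{p,q}f_j,f_j\rangle
=\lim_{j\to\infty}\int_\D\phi|f_j|^2dV
=|d\zb_1\wedge\omega|^2\int_\D\phi|\chi|^2dV.\]
The constant $|d\zb_1\wedge\omega|$ is not zero. By polarization,
$\int_\D\phi\chi_1\overline{\chi_2}\,dV=0$ for all $\chi_1,\chi_2\in C_0^\infty(\D)$.
Taking $\chi_2=1$ on the support of $\chi_1$, we conclude that $\phi=0$ almost
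everywhere.
\end{proof}

\end{document}
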